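\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\BR}{{\rm BR}}
\begin{document}

\begin{center}
{\Large\bf A no-lose theorem for light neutral Higgs bosons\\[2mm]
in charged Higgs decay at the LHC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A light neutral Higgs boson missed by LEP can be produced through
$t\to bH^+$, $H^+\to WH_1$, and the same decay can hide the $H^+$ from the
$\tau\nu$ searches. We show that it can do so only to a limited extent. For two
Higgs doublets and any number of neutral singlets, with arbitrary CP violation,
the $Z$ width restricts the sum of all the $H^+\to W^{(*)}H_i$ widths to little
more than the width into one massless scalar, for $M_{H^+}\le140$ GeV. With
type-II Yukawa couplings and $\tan\beta\ge2$ this puts a floor under the
$t\to bH^+\to b\tau\nu$ rate, whatever the masses, mixings and decays of the
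neutral scalars. Published LHC limits then require $M_{H^+}>105$ GeV. Every
surviving model with $M_{H^+}\le140$ GeV has a neutral scalar lighter than
$M_{H^+}-M_W$. The cascade has a cross-section before cuts of at least
13 (1.5) pb at 13 TeV for $M_{H^+}=120$ (150) GeV. We also give the bounds in
the presence of supersymmetric threshold corrections of CPX size and arbitrary
phase, where the mass limit is 95 GeV.
\end{abstract}

\section*{Introduction}

Whether the 125 GeV boson is the only Higgs boson remains a central question for
the LHC. Its partners need not be heavy. A neutral scalar with a small $ZZ$
coupling could have been missed at LEP, and such a state arises easily when the
Higgs sector violates CP or contains singlets~\cite{gghk}. A well-known example
is the light $H_1$ window of the CPX scenario in the CP-violating
MSSM~\cite{carena}.

Ghosh, Godbole and Roy~\cite{ggr} proposed to explore that window in $t\bar t$
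events, through the cascade $t\to bH^+\to bWH_1$. Their parton-level simulation,
for two values of the CP phase and $2\le\tan\beta\le5$, gave up to 5000 events in
30 fb$^{-1}$. They also concluded that the $H^+\to\tau\nu$ search would be lost
there. The CPX window has since been closed by the LHC Higgs data~\cite{anatomy},
but the mechanism is more general. It operates in the NMSSM~\cite{nmssm} and in
two-doublet models~\cite{bsw}, where it is the main loophole in the direct limits
on a light $H^+$.

The existing treatments of this loophole specify the neutral sector. Kling,
Pyarelal and Su~\cite{kps} worked out the weakening of the $\tau\nu$ limit for a
70 GeV scalar. Li, Song, Su and Su~\cite{lssu} mapped the limits on
two-dimensional slices of the CP-conserving two-doublet models. The dedicated
CMS and ATLAS searches~\cite{mumu} need a scalar above 15 GeV that decays to
$\mu^+\mu^-$. Hu, Fu and Gao~\cite{hfg} constrained the $Wb\bar b$ final state
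for $M_{H^+}-M_A=85$ GeV, and recent work deals with the type-I
model~\cite{akms} and the $t^*b$ mode~\cite{accfh}. Even the LEP bound
$M_{H^+}>80$ GeV assumes that only $\tau\nu$ and $cs$ decays occur. Its extension
to $W^*A$, 72.5 GeV, is for the type-I model with $M_A>12$ GeV~\cite{lep}. The
much stronger type-II bound from $b\to s\gamma$~\cite{misiak} is indirect, and
other new particles in the loop can relax it. Like
Refs.~\cite{kps,lssu}, we are concerned with direct limits.

Here we derive bounds that hold for all neutral sectors at once. They rest on two
observations. First, when $H^+\to WH_i$ dominates, the factor $\cot^2\beta$ in top
decay cancels the factor $\tan^2\beta$ in the $\tau\nu$ width. The $\tau\nu$
signal can therefore be made small only by making the bosonic width large.
Second, the bosonic width of the $H^+$ and the scalar width of the $Z$ are
averages over one and the same probability distribution, so that the second
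limits the first. We obtain a floor for the $\tau\nu$ signal, and with it what is
to our knowledge the first direct limit on $M_{H^+}$ from top decay that is
independent of the neutral sector. We also obtain a converse to the result of
Ref.~\cite{ggr}. A surviving light $H^+$ \emph{must} be accompanied by a light
neutral scalar, and the cascade \emph{must} occur at a calculable minimum rate.

The next section defines the class of models and collects the couplings and
widths. We then derive the bounds, compare them with data, and conclude. The
calculation is analytic throughout.

\section*{Notation and Formalism}

We write $M=M_{H^+}$ and $T=\tan\beta$, and consider $80\le M\le150$ GeV. Our
assumptions are the following.
\begin{enumerate}
\item The scalar sector consists of two doublets and any number of neutral
singlets. The potential is arbitrary and may violate CP. The neutral mass
eigenstates $H_i$ have masses $m_i$, and nothing is assumed about their decays.
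\item The Yukawa couplings are of type II, up to the threshold corrections
described below, and $T\ge2$.
\item The $H^+$ decays only into Standard Model fermions (including $t^*\bar b$)
and into $W^{(*)}H_i$. The top quark decays only into $bW$ and $bH^+$, with
$B\equiv\BR(t\to bH^+)\le1/2$.
\end{enumerate}
We work at lowest electroweak order, with loop effects absorbed in the scalar
mass matrix and the Yukawa couplings. Light fermion masses are kept only in the
Yukawa couplings. The inputs, in GeV, are $M_t=172.5$, $M_W=80.37$,
$\Gamma_W=2.09$, $M_Z=91.19$ and $m_\tau=1.777$.

Choose the basis in which only one doublet has a vacuum expectation value. The
other is $\big(H^+,(\xi+i\chi)/\sqrt2\big)$, with $\xi=\sum_ix_iH_i$ and
$\chi=\sum_iy_iH_i$. The mixing matrix is orthogonal, so $x$ and $y$ are
orthonormal real vectors. The kinetic term of this doublet contains
\begin{align}
{\cal L}_{HH^\mp W^\pm}&=\frac{ig}{2}\sum_i g_i\,W^{+\mu}
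(H^-\overleftrightarrow{\partial_\mu}H_i)+{\rm h.c.},
& g_i&=x_i+iy_i,\\
{\cal L}_{HHZ}&=\frac{g}{2c_W}\sum_{i<j}g_{ij}\,Z^\mu
(H_i\overleftrightarrow{\partial_\mu}H_j),
& g_{ij}&=x_iy_j-x_jy_i .
\end{align}
No other term contributes to these vertices. Put $p_{ij}=g_{ij}^2$. Expanding the
square and using orthonormality gives
\begin{equation}
\sum_jp_{ij}=x_i^2+y_i^2=|g_i|^2,\qquad
\sum_{i<j}p_{ij}=\frac12\sum_i|g_i|^2=1 .
\label{sum}
\end{equation}
These relations belong to the familiar family of Higgs coupling sum
rules~\cite{sumrules}, and such rules were used in Ref.~\cite{gghk} to limit the
number of light neutral states. We shall read $p_{ij}$ as a probability
distribution on \emph{pairs} of scalars. For any function $k$ of the mass,
\begin{equation}
\sum_i|g_i|^2k(m_i)=\sum_{i<j}p_{ij}\,[k(m_i)+k(m_j)] .
\label{pair}
\end{equation}

Let $\lambda$ be the K\"all\'en function. Define
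$v_{ij}=\lambda^{1/2}(M_Z^2,m_i^2,m_j^2)/M_Z^2$ if $m_i+m_j<M_Z$, and $v_{ij}=0$
otherwise. Then
\begin{equation}
\sum_{i<j}\Gamma(Z\to H_iH_j)=\frac{G_FM_Z^3}{24\sqrt2\pi}
\sum_{i<j}p_{ij}v_{ij}^3=83~{\rm MeV}\times\sum_{i<j}p_{ij}v_{ij}^3 .
\end{equation}
The line shape gives $\Gamma_Z=2495.5\pm2.3$ MeV however the scalars decay, while
the Standard Model value is $2494\pm1$ MeV~\cite{pdg}. We allow an excess of
8.3 MeV, which is above the 95\% C.L. limit of about 6 MeV. Thus
\begin{equation}
\sum_{i<j}p_{ij}v_{ij}^3\le\delta=0.1 .
\label{delta}
\end{equation}

The total bosonic width of the $H^+$, with the $W$ on or off its mass shell, is
$\Gamma_B=\sum_i|g_i|^2\gamma(m_i)$, where~\cite{dkz}
\begin{equation}
\gamma(m)=\frac{G_F}{8\sqrt2\pi M^3}\int_0^{(M-m)^2}\!ds\,D(s)\,
\lambda^{3/2}(M^2,s,m^2),\qquad
D(s)=\frac{a/\pi}{(s-M_W^2)^2+a^2},
\label{gamma}
\end{equation}
and $a=M_W\Gamma_W$. The function $\gamma$ decreases with $m$ and vanishes for
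$m\ge M$.

Supersymmetric loops couple each quark $q$ to the ``wrong'' doublet with a complex
relative strength $\epsilon_q$~\cite{cgnw}. We define $T$ through the lepton
coupling. In units of $\sqrt2m_f/v$, the $H^+$ couplings are then
\begin{equation}
|\zeta_\ell|=T,\qquad
|\zeta_u|=\left|\frac{1-\epsilon_uT}{T+\epsilon_u}\right|,\qquad
|\zeta_d|=\left|\frac{T-\epsilon_d}{1+\epsilon_dT}\right| ,
\label{zeta}
\end{equation}
for each up-type quark $u$ and down-type quark $d$. We allow any
$|\epsilon_q|\le\epsilon$ with independent phases, subject to
$|1+\epsilon_dT|\ge1/2$, which keeps the Yukawa couplings away from their poles.
We treat two cases. The value $\epsilon=0$ is the exact type-II model. The value
$\epsilon=0.06$ is large enough for the CPX scenario, where
$|\mu|=4M_{\rm SUSY}$ gives $|\epsilon_q|\approx0.05$.

The top decay is governed by
\begin{gather}
R\equiv\frac{\Gamma(t\to bH^+)}{\Gamma(t\to bW)}=\rho\,Y,\qquad
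Y=|\zeta_t|^2+\eta^2|\zeta_b|^2,\\
\rho=\frac{(1-M^2/M_t^2)^2}{(1-M_W^2/M_t^2)^2(1+2M_W^2/M_t^2)} ,
\end{gather}
where $\eta=1/60$ is the ratio of the running $b$ and $t$ masses. With the pole
mass in the top Yukawa coupling, the ${\cal O}(\alpha_s)$ correction is $-8.6\%$
for $bW$ and lies between $-9\%$ and $-4\%$ for $bH^+$~\cite{qcd}. It raises $R$
or lowers it by at most 0.5\%, and we omit it.

The leptonic width is $\Gamma(H^+\to\tau\nu)=T^2\Gamma_1$, with
$\Gamma_1=G_FMm_\tau^2/(4\sqrt2\pi)$. For the other fermionic modes we need only
upper bounds. A light quark pair contributes
\[
3K|V_{ud}|^2\,(m_u^2|\zeta_u|^2+m_d^2|\zeta_d|^2)\,\Gamma_1/m_\tau^2 .
\]
The QCD factor obeys $K\le1.3$, the running masses obey $m_c\le0.65$,
$m_s\le0.056$ and $m_b\le2.95$ GeV, and $|V_{cb}|^2+|V_{ub}|^2\le0.0018$. These
modes therefore add up to less than
$(0.53\max|\zeta_u|^2+0.024\max|\zeta_d|^2)\Gamma_1$. The muon mode adds less
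than $0.004\,T^2\Gamma_1$. For a virtual top of squared mass
$z$~\cite{dkz,mrw},
\begin{equation}
\frac{\Gamma(t^*\bar b)}{\Gamma_1}\le\frac{3G_FY}{8\sqrt2\pi^2m_\tau^2}
\int_{M_W^2}^{M^2}\!dz\,z\left(\frac{1-z/M^2}{1-z/M_t^2}\right)^{2}
\left(1-\frac{M_W^2}{z}\right)^{2}\left(1+\frac{2M_W^2}{z}\right)<7Y .
\end{equation}
The last step holds because the integrand grows with $M$ and stays below
4200 GeV$^2$ at $M=150$ GeV. For $T\ge2$, Eq.~(\ref{zeta}) gives
$|\zeta_u|^2\le1/3$ and $|\zeta_d|^2\le4.25\,T^2$. The total fermionic width,
including $\tau\nu$, thus satisfies
\begin{equation}
\Gamma_F\le(1.12\,T^2+2.6)\,\Gamma_1 .
\label{ferm}
\end{equation}

Finally we define the $\tau\nu$ and cascade signal strengths,
\begin{equation}
S_\tau=f(R)\,\frac{T^2\Gamma_1}{\Gamma_F+\Gamma_B},\qquad
S_c=f(R)\,\frac{\Gamma_B}{\Gamma_F+\Gamma_B},
\label{S}
\end{equation}
where $f(R)=B(1-B)=R/(1+R)^2$. This function is increasing in the allowed range
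$R\le1$. The cross-section for a $t\bar t$ event with one standard top decay and
one signal decay is $2\sigma_{t\bar t}S$, and $\sigma_{t\bar t}=832$ pb at 13 TeV.

\section*{Results and discussion}

We begin with the experimental input, a 95\% C.L. limit $S_\tau\le L(M)$. The
ATLAS limits lie between 0.27\% and 0.02\% for $80\le M\le160$
GeV~\cite{atlas25}, and between 0.25\% and 0.031\% for $90\le M\le160$
GeV~\cite{atlas18}. CMS tabulates limits on $2\sigma_{t\bar t}S_\tau$ of 3.24,
2.55, 2.22 and 1.63 pb at $M=100$, 120, 140 and 150 GeV~\cite{cms19}. We use only
these quoted numbers. We take $L=0.27\%$ below 90 GeV, $L=0.25\%$ from 90 to
100 GeV, and the CMS values from 100 GeV on. Between two CMS points we take the
weaker one. As is usual in reinterpretations, we neglect any effect of the
cascade events on the background estimates of these searches.

\medskip
Our first result is a \emph{ceiling on the bosonic width}. It needs only
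assumption~1 and Eq.~(\ref{delta}), and so holds for any Yukawa structure. Let
\begin{equation}
I(\sigma)=\int_0^\sigma ds\,D(s)\,(M^2-s)^3,\qquad s_0=(M-M_Z/\sqrt2)^2 .
\end{equation}
Then, for every neutral spectrum and every mixing matrix,
\begin{equation}
\frac{\Gamma_B}{\Gamma_1}\le N(M)\equiv
\frac{(1+\delta)\,I(M^2)+(1-\delta)\,I(s_0)}{2m_\tau^2M^4}.
\label{ceiling}
\end{equation}

To prove this, fix the squared mass $s$ of the $W$. For $m<M-\sqrt s$ define
\begin{equation}
k(m)=\frac{\lambda^{3/2}(M^2,s,m^2)}{(M^2-s)^3}
=\left[\left(1-\frac{m^2}{(M+\sqrt s)^2}\right)
\left(1-\frac{m^2}{(M-\sqrt s)^2}\right)\right]^{3/2},
\end{equation}
and set $k(m)=0$ otherwise. By Eq.~(\ref{gamma}),
\begin{equation}
\frac{\Gamma_B}{\Gamma_1}=\frac{1}{2m_\tau^2M^4}\int_0^{M^2}ds\,D(s)\,(M^2-s)^3
\sum_i|g_i|^2k(m_i).
\label{GB}
\end{equation}
For $s<s_0$ we use $k\le1$, so the sum is at most 2.

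For $s\ge s_0$ we have $(M-\sqrt s)^2\le M_Z^2/2$. Writing $t_+=\max(t,0)$, it
follows that
\[
k(m_i)\le h(A_i),\qquad h(t)=(t_+)^{3/2},\qquad A_i=1-2m_i^2/M_Z^2 .
\]
Both $A_i$ and $A_j$ lie between $C=A_i+A_j-1$ and 1, and their sum is $C+1$.
Since $h$ is convex,
\[
h(A_i)+h(A_j)\le1+h(C).
\]
If $C\le0$ then $h(C)=0$. If $C>0$ then
$(m_i+m_j)^2\le2(m_i^2+m_j^2)<M_Z^2$, so $Z\to H_iH_j$ is open, and
$v_{ij}^2=C+(m_i^2-m_j^2)^2/M_Z^4\ge C$. In either case
\begin{equation}
k(m_i)+k(m_j)\le1+v_{ij}^3 .
\label{key}
\end{equation}
Now average with the weights $p_{ij}$. Equations~(\ref{sum}), (\ref{pair}) and
(\ref{delta}) give $\sum_i|g_i|^2k(m_i)\le1+\delta$. The integral in
Eq.~(\ref{GB}) is therefore at most $2I(s_0)+(1+\delta)[I(M^2)-I(s_0)]$, which is
Eq.~(\ref{ceiling}).

The integral $I$ is elementary. With $\Delta=M^2-M_W^2$,
\begin{equation}
\pi I(\sigma)=\Big[(\Delta^3-3\Delta a^2)\arctan\frac{r}{a}
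+\frac a2(a^2-3\Delta^2)\ln(r^2+a^2)
+a\Big(3\Delta r-\frac{r^2}{2}\Big)\Big]_{r=-M_W^2}^{r=\sigma-M_W^2}.
\end{equation}
Table~1 lists the values. One massless scalar with $|g_1|=1$ would give just
$I(M^2)$ in the numerator of Eq.~(\ref{ceiling}). Between 95 and 130 GeV no
spectrum can exceed this by more than 14\%, whereas the sum rule alone would allow
a factor of two.

\begin{table}[t]
\begin{center}\footnotesize
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
$M$ (GeV)&95&100&105&110&120&130&140&150\\
\hline
$I(M^2)$&2.18&5.07&10.27&18.77&50.82&114.0&225.8&409.3\\
$I(s_0)$&0.087&0.163&0.294&0.515&1.51&4.58&21.1&394.0\\
$N$&48.2&90.7&151&229&438&719&1103&2520\\
$\rho$&0.5521&0.5014&0.4508&0.4005&0.3030&0.2123&0.1325&0.0676\\
\hline
\end{tabular}
\caption{The integrals $I$ in units of $10^{10}$ GeV$^6$, the ceiling $N$ (rounded
up), and the top decay factor $\rho$.}
\end{center}
\end{table}

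\medskip
Our second result is a \emph{floor for the $\tau\nu$ signal}. It requires a lower
bound on $Y$ valid for all phases. For $T\ge2$, Eq.~(\ref{zeta}) and the triangle
inequality give
\begin{equation}
T^2Y\ge c\,\Pi,\qquad
\Pi=(1-\epsilon T)_+^2+\frac{\eta^2T^4}{(1+\epsilon T)^2},\qquad
c=(1-\epsilon/2)^2 .
\end{equation}
The derivative of $\Pi$ with respect to $T^2$ is
\begin{equation}
\Pi'(T)=-\frac{\epsilon(1-\epsilon T)_+}{T}
+\frac{\eta^2T^2(2+\epsilon T)}{(1+\epsilon T)^3}.
\end{equation}
The first term is non-decreasing. The second has the positive logarithmic
derivative $(4+\epsilon T)/[T(1+\epsilon T)(2+\epsilon T)]$. Hence $\Pi$ is convex
in $T^2$ and lies above its tangent at any point $T_0$. For $\epsilon T_0<1$ this
reads
\begin{equation}
Y\ge\frac{\alpha}{T^2}+\alpha',\qquad
\alpha=c\left[1-\epsilon T_0-\frac{\eta^2T_0^4}{(1+\epsilon T_0)^3}\right],
\qquad\alpha'=c\,\Pi'(T_0).
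\label{tangent}
\end{equation}
We shall use the following tangents, rounded down.
\begin{center}\footnotesize
\begin{tabular}{|c|ccc|ccc|}
\hline
&\multicolumn{3}{c|}{$\epsilon=0$}&\multicolumn{3}{c|}{$\epsilon=0.06$}\\
\hline
$T_0$&4&5&$\sqrt{60}$&6&7&8.8\\
$\alpha$&0.928&0.826&0&0.467&0.326&0\\
$\alpha'$&0.0088&0.01388&$1/30$&0.0028&0.00614&0.0113\\
\hline
\end{tabular}
\end{center}

Since $f$ is increasing and $T\ge2$, Eq.~(\ref{tangent}) implies
\[
f(R)\ge\frac{\rho\,(\alpha/T^2+\alpha')}{[1+\rho(\alpha/4+\alpha')]^2}.
\]
Inserting this and Eqs.~(\ref{ferm}) and (\ref{ceiling}) in Eq.~(\ref{S}), we get
\begin{equation}
S_\tau\ge\frac{\rho}{[1+\rho(\alpha/4+\alpha')]^2}\;
\frac{\alpha+\alpha'T^2}{N+2.6+1.12\,T^2}.
\label{floorT}
\end{equation}
The last fraction is monotonic in $T^2$, so it is at least the smaller of its
values at $T^2=0$ and $T^2=\infty$. Every model in our class therefore satisfies
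\begin{equation}
S_\tau\ge F(M)\equiv\frac{\rho}{[1+\rho(\alpha/4+\alpha')]^2}\,
\min\left(\frac{\alpha}{N+2.6},\,\frac{\alpha'}{1.12}\right).
\label{floor}
\end{equation}
The right-hand side contains no CP phase, no neutral scalar parameter, and no
$\tan\beta$. It is given in Table~2.

\begin{table}[t]
\begin{center}\footnotesize
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
$M$ (GeV)&95&100&105&110&120&130&140&150\\
\hline
$L$&0.25&0.195&0.195&0.195&0.154&0.154&0.134&0.098\\
\hline
$F$, $\epsilon=0$&0.33&0.31&0.22&0.13&0.055&0.024&0.010&0.0024\\
$F$, $\epsilon=0.06$&0.275&0.16&0.10&0.073&0.029&0.013&0.0054&0.0012\\
\hline
$G$, $\epsilon=0$&excl.&excl.&excl.&1.04&0.79&0.49&0.26&0.097\\
$G$, $\epsilon=0.06$&excl.&0.30&0.25&0.19&0.14&0.04&--&--\\
\hline
\end{tabular}
\caption{The limit $L$ and the floor $F$ on $S_\tau$, and the floor $G$ on $S_c$,
all in per cent. The floors are rounded down. For $F$ we use $T_0=4$ when
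$\epsilon=0$. When $\epsilon=0.06$ we use $T_0=7$ up to 100 GeV and $T_0=6$ above.
The entry ``excl.'' means $F>L$, and a dash means that $G$ is not positive.}
\end{center}
\end{table}

For a fixed tangent, $F$ decreases with $M$. Indeed $\rho$ decreases, while $N$
increases because $s_0$ and $(M^2-s)^3/M^4$ do. For $\epsilon=0$ it follows that
$F\ge0.31\%>L$ from 80 to 100 GeV, and $F\ge0.22\%>L$ from 100 to 105 GeV. For
$\epsilon=0.06$ we have $F\ge0.275\%>L$ from 80 to 95 GeV. Within the mass range
considered, the data therefore require
\begin{equation}
M_{H^+}>105~{\rm GeV}\quad(\epsilon=0),\qquad
M_{H^+}>95~{\rm GeV}\quad(\epsilon=0.06).
\label{mass}
\end{equation}
This includes scalars that are lighter than 15 GeV, long-lived or invisible, or
that decay only to light jets. None of these is covered by the searches of
Refs.~\cite{mumu,hfg}.

Little can be gained on Eqs.~(\ref{ceiling}) and (\ref{floor}) from the same
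assumptions. Take one real singlet and a Standard-Model-like 125 GeV state. Let
$H_1$ and $H_2$ be nearly massless, let the remaining scalar be heavier than the
$H^+$, and on these three states take $x=(1,0,0)$ and
$y=(0,\sqrt\delta,\sqrt{1-\delta})$. This model obeys Eq.~(\ref{delta}) and has
$\Gamma_B=(1+\delta)\gamma(0)$, which is within 4\% of the ceiling from 95 to
130 GeV. At $M=120$ GeV, $T=2$ and $\epsilon=0$ it has $S_\tau=0.061\%$, against a
floor of 0.055\%.

\medskip
Our third result concerns the models that survive. For $\epsilon=0$ and
$M\le140$ GeV, \emph{they must contain a light neutral scalar}:
\begin{equation}
M_{H_1}<M_{H^+}-M_W .
\label{light}
\end{equation}
Suppose instead that all $m_i\ge M-M_W$. Then $\Gamma_B\le2\gamma(M-M_W)$. At
$m=M-M_W$ we have
\[
\lambda=[(2M-M_W)^2-s](M_W^2-s)\le(2M-M_W)^2(M_W^2-s),
\]
and $D(s)\le a/[\pi(M_W^2-s)^2]$. Since
$\int_0^{M_W^2}ds\,(M_W^2-s)^{-1/2}=2M_W$,
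\begin{equation}
\frac{\Gamma_B}{\Gamma_1}\le
\frac{2M_W^2\Gamma_W(2M-M_W)^3}{\pi m_\tau^2M^4}<57 .
\end{equation}
The middle expression increases with $M$ up to $2M_W$, and the number comes from
$M=150$ GeV. We may now use Eq.~(\ref{floor}) with $N$ replaced by 57 and $T_0=5$.
It gives $S_\tau>0.32\%$ for $M\le120$ GeV and $S_\tau>0.154\%$ for $M\le140$ GeV.
Both exceed the limit in the respective ranges $80$--$120$ and $120$--$140$ GeV,
which proves Eq.~(\ref{light}).

Moreover, \emph{the cascade has a guaranteed rate}. Let $Y_0=1/30$ for
$\epsilon=0$ and $Y_0=0.0113$ for $\epsilon=0.06$, so that $Y\ge Y_0$ by
Eq.~(\ref{tangent}). Then every model with $S_\tau\le L$ has
\begin{equation}
S_c\ge G(M)\equiv f(\rho Y_0)-1.29\,L(M).
\label{cascade}
\end{equation}
To see this, note that Eqs.~(\ref{ferm}) and (\ref{S}) give
\[
S_c=f(R)-S_\tau\frac{\Gamma_F}{T^2\Gamma_1}\ge
f(R)-\left(1.12+\frac{2.6}{T^2}\right)L .
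\]
For $T\ge4$ the bracket is below 1.29 and the claim follows. For $2\le T\le4$ it
is at most 1.77, but the tangents $T_0=4$ and $T_0=6$ show that $Y\ge2Y_0$ in the
two cases. Since $\rho Y_0<0.024$, we then have $f(R)\ge1.9f(\rho Y_0)$, and so
$S_c\ge1.9f(\rho Y_0)-1.77L\ge1.9\,G$. This proves the claim for $G>0$, and
otherwise it is trivial.

The values of $G$ are in Table~2. For $\epsilon=0$ they correspond to cascade
cross-sections of at least 13, 4.3 and 1.5 pb at $M=120$, 140 and 150 GeV. These
are summed over the $H_i$ and their decay modes and contain no acceptance, so they
should not be compared directly with the event numbers after cuts in
Ref.~\cite{ggr}. At each mass the whole class of models is tested either by a
$\tau\nu$ search that reaches $F$ or by cascade searches that together reach $G$.

The $\tau\nu$ mode turns out to be effective even at the most favourable point of
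Ref.~\cite{ggr}, which has $T=2$ and $M=135$ GeV. Table~1 of that paper gives
$B\simeq4\%$ and $\BR(H^+\to WH_1)\le90\%$ there. Assigning the remainder to
fermions and using Eq.~(\ref{ferm}), we find
$S_\tau\ge0.04\times0.96\times0.10/1.77>0.21\%$, which is above the CMS limit.

The argument also applies to lepton-specific (type-X) couplings, for which
$b\to s\gamma$ does not rule out a light $H^+$. There $Y\ge1/T^2$ and
Eq.~(\ref{ferm}) still holds, so Eq.~(\ref{floorT}) is valid with $\alpha=1$ and
$\alpha'=0$. It excludes $2\le\tan\beta\le9.8$ at $M=100$ GeV and
$2\le\tan\beta\le5.4$ at $M=105$ GeV, for every neutral sector.

We close with a remark on the inputs. Near 105 GeV the floor falls by about 10\%
per GeV of $M$, and it rises by about 1\% per GeV of $M_t$. A 10\% change from
omitted higher orders would thus move the type-II limit in Eq.~(\ref{mass}) by
about 1 GeV. The choice of $L$ matters more. The ATLAS limit falls by over an order
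of magnitude across its mass range, and we have used only its largest value. The
full ATLAS curve can be compared directly with the rows $F$ of Table~2 and inserted
in Eq.~(\ref{cascade}), and it can only strengthen our conclusions.

\section*{Conclusions}

We have studied the cascade $t\to bH^+\to bWH_i$ for two Higgs doublets with
arbitrarily many neutral singlets and arbitrary CP violation. The $Z$ width puts a
ceiling on the bosonic width of the $H^+$. For type-II couplings with
$\tan\beta\ge2$, it follows that light neutral scalars cannot push the $\tau\nu$
signal below the floor of Eq.~(\ref{floor}). Existing data then exclude
$80\le M_{H^+}\le105$ GeV however those scalars decay, or up to 95 GeV with
threshold corrections of CPX size. For exact type-II couplings, a surviving $H^+$
below 140 GeV implies a neutral scalar below 60 GeV, and the cascade cross-section
is at least 1.5 pb at each tabulated mass up to 150 GeV. The signal proposed in
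Ref.~\cite{ggr} for one benchmark is thus a necessary feature of this class of
models.

These results do not close the whole region $M_{H^+}<M_t$. The floors do not apply
to type-I couplings, or to an $H^+$ that decays into other new particles such as
charginos. Finding the acceptance for each decay mode of the neutral scalars needs
a detector simulation, which we have not attempted. Table~2 gives the sensitivities
that such analyses have to reach.

\end{document}
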